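\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of polynomial mixing]{A short proof of polynomial mixing for the stochastic Schr\"odinger equation with large damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Seong proved that the stochastic nonlinear Schr\"odinger equation in $\R^d$, $d\le 3$, mixes faster than any power of time when the damping is large. We give a short proof of their theorem, made of one Gronwall inequality and one martingale estimate. It uses no Strichartz estimates, no $L^\infty$ bounds, no irreducibility and no abstract coupling theorem. The same proof covers $H^1$ noise, every dimension, and all energy-subcritical defocusing and mass-subcritical focusing powers.
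\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the large-time behavior of the damped stochastic Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\dd u+\big(\ii\Delta u+\ii\alpha|u|^{2\sigma}u+\lambda u\big)\dd t=Q\,\dd W,
\end{equation}
for a complex-valued function $u$ on $[0,\infty)\times\R^d$. Here $\lambda>0$ is the damping and $\sigma>0$ fixes the power of the nonlinearity, which is focusing for $\alpha=1$ and defocusing for $\alpha=-1$. The force is white in time, and the operator $Q$ sets its spatial regularity. It may be arbitrarily degenerate.

For large $\lambda$ and $d\le3$, Nguyen and Seong \cite[Theorem 1.1]{NS} showed that \eqref{eq:NLS} is uniquely ergodic and mixes at polynomial rates of every order. Our purpose is to give a simpler proof, which also needs fewer hypotheses. The result reads as follows; see Theorems \ref{thm:unique} and \ref{thm:mixing} for the precise statements.

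\begin{theorem}\label{thm:intro}
Let $d\ge1$ and let $Q$ be Hilbert--Schmidt with values in $H^1$. Suppose that $d\sigma<2$ if $\alpha=1$ and that $(d-2)\sigma<2$ if $\alpha=-1$. There is $\lambda_0$ such that the following hold for all $\lambda\ge\lambda_0$.

1. Equation \eqref{eq:NLS} has exactly one invariant probability measure on $H^1$.

2. For every bounded Lipschitz function $f$ on $L^2$, all $x_1,x_2\in H^1$ and every $q>0$, there is a constant $C$ such that
\[
\big|\E f(u(t;x_1))-\E f(u(t;x_2))\big|\le C(1+t)^{-q},\qquad t\ge0.
\]
\end{theorem}

The Cauchy theory in $H^1$ is due to de Bouard and Debussche \cite{dBD}, and invariant measures were constructed by Kim \cite{Kim} and by Ekren, Kukavica and Ziane \cite{EKZ}. Brze\'zniak, Ferrario and Zanella \cite{BFZ} proved uniqueness for large damping in dimensions up to three, with $\sigma<(1+\sqrt{17})/4$ when $d=3$. In \cite{NS} this bound was raised to $3/2$, and the mixing rate was obtained for $H^3$ noise, with $1/6<\sigma<3/2$ when $d=3$.

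Without large damping the problem is of a different nature, since one has to exploit some non-degeneracy of the noise. Polynomial mixing for the cubic equation was proved in that regime by Debussche and Odasso \cite{DO} on an interval, and recently by Nersesyan and Pan \cite{NP} on the line. See also \cite{LLS} for the three-dimensional cubic equation with degenerate noise, and \cite{CXZ} for exponential mixing under bounded noise.

The arguments of \cite{BFZ,NS} start from the $L^2$ energy estimate for the difference $w=u_1-u_2$ of two solutions driven by the same noise. This estimate involves $\int\|u_j\|_{L^\infty}^{2\sigma}\dd t$, which the energy does not bound directly when $d\ge2$. That term is the reason for the Strichartz estimates, the case distinctions and the restrictions on $\sigma$ in both papers. To obtain a rate, \cite{NS} then proves an irreducibility property and verifies the hypotheses of the coupling theorem of \cite{DO}.

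Two changes remove these steps. First, we measure $w$ in $L^{2\sigma+2}\cap H^{-1}$ instead of $L^2$. The dispersive estimate then gives a closed inequality whose coefficients are controlled by the energy. With $V$ a modified energy and $n$ a fixed exponent, the outcome is
\begin{equation}\label{eq:intro}
\|w(2t)\|_{H^{-1}}\le C\|w(t)\|_{H^1}\exp\Big\{-(\lambda-1)t+C\int_t^{2t}\big[V(u_1)^n+V(u_2)^n\big]\dd s\Big\}.
\end{equation}
Second, we apply \eqref{eq:intro} just once, on the deterministic interval $[t,2t]$, without waiting for the solutions to enter a ball. By time $t$ the initial energy has been dissipated. It\^o's formula then bounds the integral by a fixed multiple of $t$, except on an event of probability $O(t^{-q})$. Off that event, $w(2t)$ is exponentially small if $\lambda$ is large.

The tools themselves are classical. Estimating a difference of solutions in $L^{2\sigma+2}$ by dispersion is the uniqueness argument of Ginibre and Velo \cite{GV}. Removing a weakly singular kernel by H\"older's inequality is a standard device, which also appears in the $L^\infty$ bounds of \cite[Appendix A]{NS}. Contraction under a common noise, controlled by a time average of the energy, was used by Mattingly \cite{Mat} for the Navier--Stokes equations with large viscosity, and in \cite{GMR,BFZ} for dispersive equations. We take the Lyapunov functional from \cite{BFZ,NS}, and our martingale estimate is of the same kind as those in \cite{DO} and \cite[Lemma 3.3]{NS}. No lemma of \cite{NS} is assumed.

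Section \ref{sec:results} contains the hypotheses, the standard facts we quote, and the main statements. Section \ref{sec:moment} proves the energy estimate and the pathwise estimate \eqref{eq:intro}, and Section \ref{sec:proofs} deduces the theorems. The existence of an invariant measure is known and is quoted in \cite{NS}. Appendix \ref{sec:existence} shows that for large damping it too follows from our estimates.

\section{Assumptions and main results}\label{sec:results}

\subsection{The functional setting}

We write $L^p$ and $H^s$ for the Lebesgue and Sobolev spaces of complex functions on $\R^d$, viewed as real Banach spaces, and set $H=L^2$. The noise is $W=\sum_k e_kB_k$, where $(e_k)$ is an orthonormal basis of a real Hilbert space $U$ and the $B_k$ are independent standard Brownian motions. The following hypotheses are in force throughout.

\begin{assumption}\label{ass:Q}
The operator $Q:U\to H^1$ satisfies $\sum_k\|Qe_k\|_{H^1}^2<\infty$.
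\end{assumption}

\begin{assumption}\label{ass:sigma}
The power $\sigma>0$ satisfies $d\sigma<2$ if $\alpha=1$, and $(d-2)\sigma<2$ if $\alpha=-1$.
\end{assumption}

Put $S(t)=e^{-\ii t\Delta}$, $F(u)=-\ii\alpha|u|^{2\sigma}u$ and
\[
r=2\sigma+2,\qquad r'=\frac{r}{r-1},\qquad \delta=d\Big(\frac12-\frac1r\Big).
\]
Assumption \ref{ass:sigma} gives $0<\delta<1$. By Sobolev's inequality and duality, $H^1\subset H^\delta\subset L^r$ and $L^{r'}\subset H^{-1}$. The group $S(t)$ is unitary on every $H^s$ and satisfies the dispersive estimate \cite[Proposition 2.2.3]{Caz}
\begin{equation}\label{eq:dispersive}
\|S(t)g\|_{L^r}\le(4\pi t)^{-\delta}\|g\|_{L^{r'}},\qquad t>0.
\end{equation}
The mass and the Hamiltonian are
\[
\mathcal M(u)=\|u\|_H^2,\qquad \mathcal H(u)=\|\nabla u\|_H^2-\frac{\alpha}{1+\sigma}\|u\|_{L^r}^r.
\]
We quote well-posedness and It\^o's formula for these two functionals from \cite[Section 3]{dBD}; see \cite[Section 2]{BFZ} for the statements with damping.

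\begin{proposition}\label{prop:wp}
For each $x\in H^1$ there is a unique global solution $u(t)=u(t;x)$ of \eqref{eq:NLS}, that is, an adapted process with continuous paths in $H^1$ such that
\begin{equation}\label{eq:mild}
u(t)=e^{-\lambda t}S(t)x+\int_0^te^{-\lambda(t-s)}S(t-s)\big[F(u(s))\dd s+Q\,\dd W(s)\big].
\end{equation}
The solutions form a Markov process. For $\Psi=\mathcal M$ and for $\Psi=\mathcal H$,
\begin{equation}\label{eq:Ito}
\dd\Psi(u)=\Big[-\lambda\Psi'(u)u+\frac12\sum_k\Psi''(u)(Qe_k,Qe_k)\Big]\dd t+\sum_k\Psi'(u)Qe_k\,\dd B_k.
\end{equation}
\end{proposition}

\subsection{Unique ergodicity}

Let $P_tf(x)=\E f(u(t;x))$. A Borel probability measure $\nu$ on $H^1$ is invariant if $\int P_tf\,\dd\nu=\int f\,\dd\nu$ for all $t\ge0$ and all bounded Borel $f$. Under our assumptions such a measure exists for every $\lambda>0$; see \cite[Theorem 3.4]{EKZ} and \cite[Section 2.1]{BFZ}, or Appendix \ref{sec:existence} for the range of $\lambda$ considered here. The threshold $\lambda_0=\lambda_0(d,\sigma,\alpha,Q)$ in both theorems below is given by \eqref{eq:lambda0}.

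\begin{theorem}\label{thm:unique}
Under Assumptions \ref{ass:Q} and \ref{ass:sigma}, for every $\lambda\ge\lambda_0$ the semigroup $P_t$ has exactly one invariant probability measure.
\end{theorem}

\subsection{Polynomial mixing}

As in \cite{NS}, let $d_1(u,v)=\|u-v\|_H\wedge1$, and write $[f]$ for the Lipschitz constant of $f:H^1\to\mathbb C$ with respect to $d_1$. Note that $f$ is bounded if $[f]<\infty$. The Lyapunov functional is
\[
\Phi(u)=\mathcal H(u)+\kappa\,\mathcal M(u)^m.
\]
If $\alpha=-1$, we take $m=\kappa=1$. If $\alpha=1$, we take $m=1+2\sigma/(2-d\sigma)$ and fix any $\kappa$ for which
\begin{equation}\label{eq:GN}
\|u\|_{L^r}^r\le\tfrac12\big(\|\nabla u\|_H^2+\kappa\|u\|_H^{2m}\big),\qquad u\in H^1.
\end{equation}
Every large $\kappa$ will do, by the Gagliardo--Nirenberg and Young inequalities. The functional $\Phi_\alpha$ of \cite{NS} is of this form.

\begin{theorem}\label{thm:mixing}
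Under Assumptions \ref{ass:Q} and \ref{ass:sigma}, for every $q>0$ there is $C_q$ such that
\begin{equation}\label{eq:mixing}
|P_tf(x_1)-P_tf(x_2)|\le\frac{C_q[f]}{(1+t)^q}\big(1+\Phi(x_1)+\Phi(x_2)\big)
\end{equation}
for all $\lambda\ge\lambda_0$, $t\ge0$, $x_1,x_2\in H^1$ and all $d_1$-Lipschitz functions $f$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.5 and 2.8]{NS}, which make up the main theorem of that paper. As there, $\lambda_0$ does not depend on $q$ and the bound is linear in $\Phi$. For $d=3$ they also give the mixing rate for $0<\sigma\le1/6$, left open in \cite[Remark 2.9]{NS}, and both conclusions for the defocusing powers $3/2\le\sigma<2$.
\end{remark}

\section{Moment and pathwise estimates}\label{sec:moment}

In this section and the next, constants may depend on $d,\sigma,\alpha,\kappa,Q$ and on their subscripts, but never on $\lambda$, on time or on the initial data. Set $V=1+\Phi$. Then
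\begin{equation}\label{eq:coercive}
\|u\|_{H^1}^2+\|u\|_{L^r}^r+\|u\|_H^{2m}\le CV(u)
\end{equation}
and
\begin{equation}\label{eq:dissipative}
V'(u)u=2\|\nabla u\|_H^2-2\alpha\|u\|_{L^r}^r+2m\kappa\|u\|_H^{2m}\ge V(u)-1\ge0.
\end{equation}
For $\alpha=-1$ these are immediate. For $\alpha=1$, put $G=\|\nabla u\|_H^2+\kappa\|u\|_H^{2m}$; then \eqref{eq:GN} gives $\|u\|_{L^r}^r\le G/2\le\Phi(u)\le G\le V'(u)u$, and both follow.

The first lemma is the usual energy estimate.

\begin{lemma}\label{lem:energy}
For every $p\ge1$ there are $K_p,C_p>0$ with the following property. If $\lambda\ge2$ and $u=u(\cdot\,;x)$, then
\begin{equation}\label{eq:drift}
\dd V(u)^p\le\big(K_p-V(u)^p\big)\dd t+\dd M,\qquad \dd\langle M\rangle\le C_pV(u)^{2p}\dd t,
\end{equation}
for a continuous local martingale $M$, and
\begin{equation}\label{eq:moment}
\E V(u(t))^p\le e^{-t}V(x)^p+K_p,\qquad t\ge0.
\end{equation}
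\end{lemma}

\begin{proof}
The functional $\Phi$ is a linear combination of three terms $N(u)^a$, where $(N,a)$ is $(\|\nabla\cdot\|_H,2)$, $(\|\cdot\|_{L^r},r)$ or $(\|\cdot\|_H,2m)$. For $j=1,2$, H\"older's inequality bounds the $j$th derivative of such a term in the direction $h$ by $CN(u)^{a-j}N(h)^j$. Moreover $N(h)\le C\|h\|_{H^1}$, and $N(u)^a\le CV(u)$ by \eqref{eq:coercive}. So, with $\varepsilon=1/\max(r,2m)$,
\[
|V'(u)h|\le CV(u)^{1-\varepsilon}\|h\|_{H^1},\qquad |V''(u)(h,h)|\le CV(u)^{1-2\varepsilon}\|h\|_{H^1}^2.
\]
Since $V^p$ is a function of $\mathcal M$ and $\mathcal H$, the finite-dimensional It\^o formula extends \eqref{eq:Ito} to $\Psi=V^p$. (If $1<m<2$, first replace $\mathcal M^m$ by $(\eta+\mathcal M)^m$, then let $\eta\downarrow0$.) The bound on $V'$ and Assumption \ref{ass:Q} give the estimate for the martingale part $M$. By \eqref{eq:dissipative} and $\lambda p\ge2$, the drift is at most
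\[
-2V^{p-1}(V-1)+C_pV^{p-2\varepsilon}\le K_p-V^p
\]
for a suitable $K_p$. This proves \eqref{eq:drift}. It follows that $e^t(V(u(t))^p-K_p)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives \eqref{eq:moment}.
\end{proof}

The second lemma is deterministic, and takes the place of all $L^\infty$ estimates. Fix once and for all a number
\[
n>\frac1{1-\delta}.
\]

\begin{lemma}\label{lem:pathwise}
There are $C,C_*>0$ with the following property. Let $u_1,u_2$ be two solutions driven by the same noise, and let $w=u_1-u_2$. Then almost surely, for all $0\le s\le t$,
\[
\|w(t)\|_H^2\le C\|w(t)\|_{H^1}\|w(s)\|_{H^\delta}\exp\Big\{-(\lambda-1)(t-s)+C_*\int_s^t\big[V(u_1)^n+V(u_2)^n\big]\dd\tau\Big\}.
\]
\end{lemma}

\begin{proof}
The stochastic integrals in \eqref{eq:mild} cancel, so
\[
w(t)=e^{-\lambda(t-s)}S(t-s)w(s)+\int_s^te^{-\lambda(t-\tau)}S(t-\tau)\big[F(u_1(\tau))-F(u_2(\tau))\big]\dd\tau.
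\]
We estimate this in the norm $\|g\|_X=\|g\|_{L^r}+\|g\|_{H^{-1}}$. The embeddings $H^\delta\subset L^r$ and $L^{r'}\subset H^{-1}$, together with \eqref{eq:dispersive}, give
\[
\|S(t)g\|_X\le C\|g\|_{H^\delta},\qquad \|S(t)g\|_X\le C(1+t^{-\delta})\|g\|_{L^{r'}}.
\]
Next, $|F(u_1)-F(u_2)|\le C(|u_1|^{2\sigma}+|u_2|^{2\sigma})|w|$ pointwise, and $1/r'=2\sigma/r+1/r$. By H\"older's inequality and \eqref{eq:coercive},
\[
\|F(u_1)-F(u_2)\|_{L^{r'}}\le C\big(\|u_1\|_{L^r}^{2\sigma}+\|u_2\|_{L^r}^{2\sigma}\big)\|w\|_{L^r}\le C\big[V(u_1)+V(u_2)\big]\|w\|_X.
\]
Hence the continuous function $y(t)=e^{(\lambda-1)(t-s)}\|w(t)\|_X$ satisfies
\[
y(t)\le C\|w(s)\|_{H^\delta}+C\int_s^tk(t-\tau)\big[V(u_1)+V(u_2)\big]y\,\dd\tau,\qquad k(\tau)=e^{-\tau}(1+\tau^{-\delta}).
\]
By the choice of $n$, the kernel $k$ belongs to $L^{n/(n-1)}(0,\infty)$. H\"older's inequality in time therefore yields
\[
y(t)^n\le C\|w(s)\|_{H^\delta}^n+C\int_s^t\big[V(u_1)^n+V(u_2)^n\big]y^n\,\dd\tau,
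\]
and Gronwall's lemma gives
\[
y(t)\le C\|w(s)\|_{H^\delta}\exp\Big\{C_*\int_s^t\big[V(u_1)^n+V(u_2)^n\big]\dd\tau\Big\}.
\]
The lemma follows, because $\|w\|_H^2\le\|w\|_{H^1}\|w\|_{H^{-1}}\le\|w\|_{H^1}\|w\|_X$.
\end{proof}

\section{Unique ergodicity and polynomial mixing}\label{sec:proofs}

With $K_n$ from Lemma \ref{lem:energy} and $C_*$ from Lemma \ref{lem:pathwise}, define
\begin{equation}\label{eq:lambda0}
\lambda_0=2+2C_*(K_n+1),
\end{equation}
and let $\lambda\ge\lambda_0$. We treat mixing first, since uniqueness is a consequence of it.

\subsection{Proof of Theorem \ref{thm:mixing}}

Let $u_j=u(\cdot\,;x_j)$, $j=1,2$, be driven by the same noise, and let $w=u_1-u_2$. The left side of \eqref{eq:mixing} is at most $[f]\,\E(\|w(t)\|_H\wedge1)$. So it suffices to prove, for $q\ge1$ and $t\ge1$, that
\begin{equation}\label{eq:goal}
\E\big(\|w(2t)\|_H\wedge1\big)\le C_q\,t^{-q}\big(V(x_1)+V(x_2)\big).
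\end{equation}
This is trivial if $V(x_1)+V(x_2)>t^q$. We may thus assume $V(x_j)\le t^q$, and then \eqref{eq:moment} gives
\begin{equation}\label{eq:forget}
\sup_{s\ge t}\E V(u_j(s))^{2nq}\le e^{-t}t^{2nq^2}+K_{2nq}\le C_q.
\end{equation}

Let $M_j$ be the local martingale in \eqref{eq:drift} for $u=u_j$ and $p=n$, and put
\[
R_j=V(u_j(t))^n+|M_j(2t)-M_j(t)|.
\]
By the Burkholder--Davis--Gundy inequality, H\"older's inequality and \eqref{eq:forget},
\[
\E R_j^{2q}\le C_q+C_q\,\E\Big(\int_t^{2t}V(u_j)^{2n}\dd s\Big)^q\le C_q+C_q\,t^{q-1}\int_t^{2t}\E V(u_j)^{2nq}\dd s\le C_q\,t^q.
\]
By Markov's inequality, the event $A=\{R_1\le t,\ R_2\le t\}$ satisfies $\Prob(A^c)\le C_q\,t^{-q}$.

On $A$ we have $V(u_j(t))^n\le t$, and integrating \eqref{eq:drift} over $[t,2t]$ gives
\[
V(u_j(2t))^n+\int_t^{2t}V(u_j)^n\dd s\le R_j+K_nt\le(K_n+1)t.
\]
In particular, $\|w(t)\|_{H^1}$ and $\|w(2t)\|_{H^1}$ are at most $C\sqrt t$, by \eqref{eq:coercive}. Lemma \ref{lem:pathwise} on the interval $[t,2t]$ and the choice \eqref{eq:lambda0} now show that, on $A$,
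\[
\|w(2t)\|_H^2\le Ct\exp\big\{-(\lambda-1)t+2C_*(K_n+1)t\big\}\le Cte^{-t}.
\]
Therefore
\[
\E\big(\|w(2t)\|_H\wedge1\big)\le C\sqrt t\,e^{-t/2}+\Prob(A^c)\le C_q\,t^{-q}.
\]
Since $V\ge1$, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

Existence was recalled in Section \ref{sec:results}. Let $\nu_1,\nu_2$ be invariant and let $[f]<\infty$. By \eqref{eq:mixing} and bounded convergence,
\[
\int f\,\dd\nu_1-\int f\,\dd\nu_2=\iint\big(P_tf(x_1)-P_tf(x_2)\big)\nu_1(\dd x_1)\nu_2(\dd x_2)\longrightarrow0,\qquad t\to\infty.
\]
This applies to $f(u)=\exp(\ii\operatorname{Re}\int u\bar\varphi)$ for every $\varphi\in H$. As $H$ is dense in the dual of $H^1$, the two measures have the same characteristic functional. Hence $\nu_1=\nu_2$. \qed

\begin{remark}
The invariant measure $\nu$ attracts solutions at the same rates. Indeed, invariance and \eqref{eq:moment} give $\int(V\wedge R)\,\dd\nu\le\int\big((e^{-t}V+K_1)\wedge R\big)\dd\nu$. Letting $t\to\infty$ and then $R\to\infty$, we get $\int V\dd\nu\le K_1$. Integrating \eqref{eq:mixing} against $\nu(\dd x_2)$ then gives
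\[
\Big|P_tf(x)-\int f\,\dd\nu\Big|\le\frac{C_q[f]}{(1+t)^q}\big(1+\Phi(x)\big).
\]
\end{remark}

\appendix

\section{Existence of the invariant measure}\label{sec:existence}

We construct an invariant measure for $\lambda\ge\lambda_0$ directly, so that Theorem \ref{thm:intro} need not rely on any earlier result about long-time behavior.

Let $\mu_t$ be the law of $u(t;0)$ on $H$. By \eqref{eq:moment}, $\int V\dd\mu_t\le1+K_1$. For a bounded Lipschitz function $f:H\to\R$, the Markov property and \eqref{eq:mixing} give
\[
\Big|\int f\,\dd\mu_{t+s}-\int f\,\dd\mu_t\Big|\le\int|P_tf(x)-P_tf(0)|\,\mu_s(\dd x)\le\frac{C[f]}{1+t},\qquad s,t\ge0.
\]
The bounded Lipschitz metric on probability measures on $H$ is complete and metrizes weak convergence \cite[Chapter 11]{Dud}. So $\mu_t$ converges weakly to some $\nu$. The ball $D_R=\{\|u\|_{H^1}\le R\}$ is closed in $H$, and $\mu_t(D_R^c)\le CR^{-2}$, whence $\nu(D_R^c)\le CR^{-2}$. Thus $\nu$ is carried by $H^1$. It is a Borel measure there, because closed balls generate the Borel sets of $H^1$.

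Fix $s\ge0$ and $f$ as above. We claim that $P_sf$ is continuous on $D_R$ in the topology of $H$. If $x_j\to x$ in $H$ within $D_R$, then $x_j\to x$ in $H^\delta$ by interpolation. By \eqref{eq:moment}, the variables $\|u(s;x_j)\|_{H^1}$ and $\int_0^sV(u(\tau;x_j))^n\dd\tau$ are bounded in probability. Lemma \ref{lem:pathwise} then gives $\|u(s;x_j)-u(s;x)\|_H\to0$ in probability, which proves the claim.

By Tietze's theorem, $P_sf$ agrees on $D_R$ with a continuous function on $H$ bounded by $\sup|f|$. Hence
\[
\limsup_{t\to\infty}\Big|\int P_sf\,\dd\mu_t-\int P_sf\,\dd\nu\Big|\le CR^{-2}\sup|f|.
\]
Letting $R\to\infty$, we obtain $\int P_sf\,\dd\nu=\lim_{t\to\infty}\int f\,\dd\mu_{t+s}=\int f\,\dd\nu$. Such functions $f$ determine a measure, so $\nu$ is invariant.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BFZ} Z.~Brze\'zniak, B.~Ferrario and M.~Zanella. Ergodic results for the stochastic nonlinear Schr\"odinger equation with large damping. \emph{J. Evol. Equ.}, 23(1):19, 2023.

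\bibitem{Caz} T.~Cazenave. \emph{Semilinear Schr\"odinger Equations}. Courant Lecture Notes 10, American Mathematical Society, 2003.

\bibitem{CXZ} Y.~Chen, S.~Xiang and Z.~Zhang. Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded degenerate noise. arXiv:2604.05911, 2026.

\bibitem{dBD} A.~de Bouard and A.~Debussche. The stochastic nonlinear Schr\"odinger equation in $H^1$. \emph{Stoch. Anal. Appl.}, 21(1):97--126, 2003.

\bibitem{DO} A.~Debussche and C.~Odasso. Ergodicity for a weakly damped stochastic non-linear Schr\"odinger equation. \emph{J. Evol. Equ.}, 5(3):317--356, 2005.

\bibitem{Dud} R.~M.~Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem{EKZ} I.~Ekren, I.~Kukavica and M.~Ziane. Existence of invariant measures for the stochastic damped Schr\"odinger equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 5:343--367, 2017.

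\bibitem{GV} J.~Ginibre and G.~Velo. On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case. \emph{J. Funct. Anal.}, 32(1):1--32, 1979.

\bibitem{GMR} N.~Glatt-Holtz, V.~R.~Martinez and G.~H.~Richards. On the long-time statistical behavior of smooth solutions of the weakly damped, stochastically-driven KdV equation. \emph{Trans. Amer. Math. Soc.}, 2025.

\bibitem{Kim} J.~U.~Kim. Invariant measures for a stochastic nonlinear Schr\"odinger equation. \emph{Indiana Univ. Math. J.}, 55(2):687--717, 2006.

\bibitem{LLS} R.~Liu, K.~Lu and L.~Shi. Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise. arXiv:2609.08645, 2026.

\bibitem{Mat} J.~C.~Mattingly. Ergodicity of 2D Navier--Stokes equations with random forcing and large viscosity. \emph{Comm. Math. Phys.}, 206(2):273--288, 1999.

\bibitem{NP} V.~Nersesyan and T.~Pan. Polynomial mixing for the weakly damped stochastic nonlinear Schr\"odinger equation on the whole space. arXiv:2609.08935, 2026.

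\bibitem{NS} H.~D.~Nguyen and K.~Seong. Polynomial mixing for the stochastic Schr\"odinger equation with large damping in the whole space. arXiv:2512.24599, 2025.

\end{thebibliography}

\end{document}
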